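\documentclass[]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\allowdisplaybreaks

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Fc}{\mathcal F_{\mathrm c}}
\newcommand{\Floc}{\mathcal F_{\mathrm{loc}}}
\newcommand{\core}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\sy}{\mathrm{sym}}
\newcommand{\sk}{\mathrm{skew}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A short proof of the Harnack inequality for non-symmetric forms]
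{A short proof of the parabolic Harnack inequality for time-dependent non-symmetric local forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Dirichlet space with volume doubling and Poincar\'e inequality, we give a short proof of the parabolic Harnack inequality of Lierl and Saloff-Coste for time-dependent non-symmetric local forms. The equation is tested only against truncations of the solution. As a result, two of the original hypotheses on the forms can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this note is the parabolic Harnack inequality for a family $(\e_t)$ of local bilinear forms, not necessarily symmetric or Markovian, that are controlled by a fixed strongly local Dirichlet form.

For uniformly parabolic equations on $\R^n$ the inequality goes back to Moser \cite{Moser64,Moser71} and, with lower order terms, to Aronson and Serrin \cite{AS67}. On manifolds, Grigor'yan \cite{Gri91} and Saloff-Coste \cite{SC92} derived it from volume doubling and the Poincar\'e inequality. Sturm \cite{SturmIII} treated symmetric Dirichlet forms. The non-symmetric theorem considered here is due to Lierl and Saloff-Coste \cite[Section 4.3]{LSC}.

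The proof in \cite{LSC}, like those of the later extensions \cite{Lierl15,Lierl17}, follows Moser. It tests the equation against all powers of the solution. This calls for a chain rule for the skew-symmetric part of $\e_t$, for separate estimates in several ranges of exponents, and for an extra hypothesis to handle the logarithm. These estimates are then combined with the Sobolev inequality, a weighted Poincar\'e inequality and a lemma of Bombieri--Giusti type.

We use none of these tools. Our only test function is $\psi^2v$, where $\psi$ is a cutoff function and $v=(u-k)_+$. Locality alone gives
\[ \e_t(u,\psi^2v)=\e_t(v,\psi^2v)+k\,\e_t(1,\psi^2v). \]
The hypotheses of \cite{LSC} apply directly to the first term on the right. In the second term, $k\psi^2v$ can be written as a difference of two squares, and the hypotheses apply again. The outcome is a single energy inequality, Theorem \ref{thm:energy}. It gives a mean value estimate (Theorem \ref{thm:MV}) and a growth lemma (Lemma \ref{lem:growth}), and these two give the Harnack inequality (Theorem \ref{thm:PHI}).

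The route from truncations to the Harnack inequality is classical. It comes from De Giorgi \cite{DG57}, Landis, and Krylov and Safonov \cite{KS80}. Its closest geometric versions are those of Grigor'yan \cite{Gri91} and of Kinnunen, Marola, Miranda and Paronetto \cite{KMMP}. What we add is the observation that the forms of \cite{LSC} can be handled in this way, and an arrangement of the argument that uses the Poincar\'e inequality only in the weak $L^2$ form in which it is assumed. The Appendix gives the sources of the individual steps.

The conditions on the forms are Assumptions \ref{as:local} and \ref{as:quant}, and the condition on the space is Assumption \ref{as:space}. All three are among the hypotheses of \cite{LSC}; see Remark \ref{rem:compare}. The only results that we quote are the standard facts listed in Section \ref{sec:framework}.

\section{Framework}\label{sec:framework}

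\subsection{The reference form}

The space $X$ is locally compact, separable and metrizable, and $\mu$ is a Radon measure with full support. The reference form $(\e,\F)$ is a symmetric strongly local regular Dirichlet form on $L^2(X,\mu)$. Its energy measure $\Gamma$ is normalized by $\e(f,g)=\int d\Gamma(f,g)$. We write
\[ \Gamma(f)=\Gamma(f,f),\qquad \e(f)=\e(f,f),\qquad \|f\|_\F^2=\|f\|_2^2+\e(f). \]
For $U\subset X$ open, $\Fc(U)$ consists of the functions in $\F$ with compact support in $U$, and $\Floc(U)$ of those that agree with an element of $\F$ on each compact subset of $U$. We omit $U$ when $U=X$. The space $\core$ of continuous functions in $\Fc$ is dense in $\F$.

We use the locality, the Leibniz rule and the Cauchy--Schwarz inequality for $\Gamma$ \cite[Section 3.2]{FOT94}, together with the following facts.
\begin{itemize}
\item[(F1)] Normal contractions do not increase $\|\cdot\|_\F$. If $f\in\F$, then $f\wedge n\to f$ in $\F$. If $f_n\to f$ in $\F$ and $|f|\le M$, then $(f_n\wedge M)\vee(-M)\to f$ in $\F$. See \cite[Theorem 1.4.2]{FOT94}.
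\item[(F2)] If $f\in\Floc(U)$ is quasi-continuous, then its level sets are $\Gamma(f)$-null, and $d\Gamma(F(f))=F'(f)^2d\Gamma(f)$ for every continuous piecewise linear $F$ with finitely many corners. See \cite[Section 4.3]{CF12}.
\item[(F3)] A bounded sequence in the Hilbert space $\F$ that converges in $L^2$ converges weakly in $\F$.
\end{itemize}

\subsection{Intrinsic distance and cutoff functions}

Let
\[ d(x,y)=\sup\{f(x)-f(y): f\in\Floc \text{ continuous},\ d\Gamma(f)\le d\mu\}. \]
We always assume that $d$ is finite and induces the topology of $X$. Then $d(y,\cdot)\in\Floc$ and $d\Gamma(d(y,\cdot))\le d\mu$ for every $y$ \cite[Lemmas 1 and 1$'$]{SturmI}, and $(X,d)$ is a length space \cite[Theorem 5.2]{Stollmann}.

For $L\ge1$, an \emph{$L$-cutoff} is a function $\psi\in\core$ with $0\le\psi\le1$ and $d\Gamma(\psi)\le L^2d\mu$. If $B(y,s')$ is relatively compact and $s<s'\le s+1$, then truncating $d(y,\cdot)$ gives a $2/(s'-s)$-cutoff that equals $1$ on $B(y,s)$ and has support in $B(y,s')$. By a finite covering, any compact subset of an open set $U$ has a neighborhood on which some cutoff supported in $U$ equals $1$.

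For an $L$-cutoff $\psi$ we put
\[ \|f\|_\psi^2=\int_{\supp\psi}f^2\,d\mu . \]
The Leibniz rule and the density of $\core$ give, for $f\in\F$,
\begin{equation}\label{eq:mult}
\|\psi f\|_\F\le 2L\|f\|_\F,\qquad \int\psi^2d\Gamma(f)\le 2\e(\psi f)+2L^2\|f\|_\psi^2 .
\end{equation}

\section{Non-symmetric perturbations}

\subsection{Assumptions on the forms}

Let $\e_t$, $t\in\R$, be bilinear forms on $\F$, with symmetric parts $\e_t^\sy$ and skew-symmetric parts $\e_t^\sk$.

\begin{assumption}\label{as:local}
There is a constant $C_*$ such that $|\e_t(f,g)|\le C_*\|f\|_\F\|g\|_\F$ for all $t\in\R$ and $f,g\in\F$. The functions $t\mapsto\e_t(f,g)$ are measurable. Finally, $\e_t(f,g)=0$ if $f$ and $g$ have disjoint compact supports.
\end{assumption}

For $u\in\Floc(U)$ and $\phi\in\Fc(U)$ we set $\e_t(u,\phi)=\e_t(\zeta u,\phi)$, where $\zeta$ is any cutoff supported in $U$ and equal to $1$ near $\supp\phi$. By locality the choice of $\zeta$ does not matter, and by continuity we recover the original value when $u\in\F$. We define $\e_t(\phi,u)$ in the same way. In particular, $u$ may be the constant $1$.

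\begin{assumption}\label{as:quant}
For every $t$ there is a symmetric strongly local regular Dirichlet form $(\e_t^{\mathrm s},\F)$, with energy measure $\Gamma_t$, such that
\[ \e_t^\sy(f,g)=\e_t^{\mathrm s}(f,g)+\e_t^\sy(fg,1),\qquad f,g\in\core . \]
There are constants $C_1\ge1$ and $C_2,\dots,C_5\ge0$ such that, for all $t\in\R$ and $f,g\in\core$,
\begin{enumerate}
\item $C_1^{-1}d\Gamma(g)\le d\Gamma_t(g)\le C_1\,d\Gamma(g)$,
\item $|\e_t^\sy(f^2,1)|\le 2\|f\|_2\big(C_2\,\e(f)+C_3\|f\|_2^2\big)^{1/2}$,
\item $\displaystyle |\e_t^\sk(f,fg^2)|\le 2\Big(\int f^2d\Gamma(g)\Big)^{1/2}\Big(C_4\int g^2d\Gamma(f)+C_5\|fg\|_2^2\Big)^{1/2}$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:compare}
Assumption \ref{as:local} consists of the standing hypotheses of locality and measurability in \cite{LSC} and of Assumption 0(i) there. As in \cite{LSC}, $C_*$ does not depend on $t$, and it will not enter any estimate. Assumption \ref{as:quant} is Assumption 1 of \cite{LSC}, together with the decomposition that defines $\Gamma_t$ in that assumption. We do not impose Assumption 0(iv) of \cite{LSC}, the Leibniz and chain rules for the skew-symmetric part. Nor do we impose its Assumption 2, a bound on $\e_t^\sk(f,f^{-1}g^2)$ with two further constants $C_6,C_7$.
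\end{remark}

Assumptions \ref{as:local} and \ref{as:quant} are in force from now on. In this section and the next, $c$ and $C$ are positive constants that depend only on upper bounds for $C_1,\dots,C_5$.

\subsection{Preliminary computations}

\begin{lemma}\label{lem:two}
Let $t\in\R$ and let $\psi$ be an $L$-cutoff. Then
\begin{align}
\e_t(f,\psi^2f)&\ge c\|\psi f\|_\F^2-CL^2\|f\|_\psi^2 &&\text{for } f\in\core, \label{eq:garding}\\
|\e_t(1,f^2)|&\le C\|f\|_2\|f\|_\F &&\text{for bounded } f\in\Fc. \label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
By the Leibniz rule for $\Gamma_t$,
\[ \e_t(f,\psi^2f)=\e_t^{\mathrm s}(\psi f,\psi f)-\int f^2d\Gamma_t(\psi)+\e_t^\sy((\psi f)^2,1)+\e_t^\sk(f,f\psi^2). \]
By Assumption \ref{as:quant} and \eqref{eq:mult}, the right hand side is at least
\[ C_1^{-1}\|\psi f\|_\F^2-CL^2\|f\|_\psi^2-CL\|f\|_\psi\|\psi f\|_\F . \]
Young's inequality gives \eqref{eq:garding}.

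Let $\zeta$ be a cutoff equal to $1$ near $\supp f$. If $f\in\core$, then
\[ \e_t(1,f^2)=\e_t^\sy(f^2,1)+\e_t^\sk(\zeta,\zeta f^2),\qquad \int f^2d\Gamma(\zeta)=0, \]
so \eqref{eq:square} follows from (ii) and (iii). For bounded $f\in\Fc$, use (F1) to choose uniformly bounded $f_n\in\core$ with $f_n\to f$ in $\F$. Then $\zeta f_n\to f$ in $\F$. By (F3), $(\zeta f_n)^2\to f^2$ weakly in $\F$, with supports in a fixed compact set. Hence \eqref{eq:square} passes to the limit.
\end{proof}

The forms $\e_t$ enter all later estimates through the next proposition. The auxiliary function $g$ serves to localize the lower order terms to the set $\{u>k\}$.

\begin{proposition}\label{prop:key}
Let $u\in\Floc(U)$, $k\in\R$ and $v=(u-k)_+$. Let $\psi$ be an $L$-cutoff supported in $U$. Suppose that
\begin{equation}\label{eq:g}
0\le g\in\Fc,\qquad g\ge|k|\ \text{ a.e.\ on }\{\psi v>0\}.
\end{equation}
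Then, for every $t$,
\[ \e_t(u,\psi^2v)\ge c\|\psi v\|_\F^2-CL^2\big(\|v\|_\psi+\|g\|_2\big)\big(\|v\|_\psi+\|g\|_\F\big). \]
\end{proposition}

\begin{proof}
We may assume $u\in\F$. We first show that
\begin{equation}\label{eq:split}
\e_t(u,\psi^2v)\ge c\|\psi v\|_\F^2-CL^2\|v\|_\psi^2+k\,\e_t(1,\psi^2v).
\end{equation}
Let $u\in\core$ and $l>k$. The function $u-k-v$ is supported in $\{u\le k\}$, and $\phi=\psi^2(u-l)_+$ is supported in $\{u\ge l\}$. By locality,
\[ \e_t(u,\phi)=\e_t(v,\phi)+k\,\e_t(1,\phi). \]
Letting $l\downarrow k$ and using (F3), we get the same identity for $\phi=\psi^2v$. Since $v$ agrees with an element of $\core$ near $\supp\psi$, \eqref{eq:split} now follows from \eqref{eq:garding}.

For general $u\in\F$, take $u_n\in\core$ with $u_n\to u$ in $\F$, and put $v_n=(u_n-k)_+$. By (F1) and (F3), $\psi v_n\to\psi v$ and $\psi^2v_n\to\psi^2v$ weakly in $\F$. As the norm is weakly lower semicontinuous, \eqref{eq:split} passes to the limit.

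It remains to estimate the last term of \eqref{eq:split}. Put $h=\psi^2v$, $h_n=h\wedge n$ and $g_0=g\wedge|k|$. By \eqref{eq:g},
\[ 4|k|h_n=4g_0h_n=(g_0+h_n)^2-(g_0-h_n)^2 . \]
Apply \eqref{eq:square} to both squares and let $n\to\infty$. By (F1) and \eqref{eq:mult},
\begin{align*}
|k\,\e_t(1,h)|&\le C\big(\|h\|_2+\|g\|_2\big)\big(\|h\|_\F+\|g\|_\F\big)\\
&\le C\big(\|v\|_\psi+\|g\|_2\big)\big(2L\|\psi v\|_\F+\|g\|_\F\big).
\end{align*}
Young's inequality completes the proof.
\end{proof}

\section{Solutions of the heat equation}

\subsection{Local very weak solutions}

\begin{definition}\label{def:sol}
Let $I$ be an open interval and let $U\subset X$ be open. We call $u$ a \emph{solution} in $I\times U$ if
\begin{enumerate}
\item for each cutoff $\zeta$ supported in $U$, the map $t\mapsto\zeta u(t)$ belongs to $L^2_{\mathrm{loc}}(I\to\F)$ and is continuous into $L^2(X,\mu)$,
\item for all $s,t\in I$ and $\phi\in\Fc(U)$,
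\begin{equation}\label{eq:heat}
\int\big(u(t)-u(s)\big)\phi\,d\mu+\int_s^t\e_\sigma(u(\sigma),\phi)\,d\sigma=0 .
\end{equation}
\end{enumerate}
\end{definition}

The Harnack inequality of \cite{LSC} concerns local very weak solutions that are continuous from $\overline I$ to $L^2$. These are solutions in our sense, because \eqref{eq:heat} extends by continuity from almost all $s,t$ to all $s,t$. Solutions form a vector space, and they are not assumed to be locally bounded. We write $d\bar\mu=dt\,d\mu$.

\subsection{The energy inequality}

\begin{theorem}\textbf{\em (Energy inequality)}\label{thm:energy}
Let $u$ be a solution in $I\times U$, let $k\in\R$ and $v=(u-k)_+$, and let $\psi$ be an $L$-cutoff supported in $U$. Then $t\mapsto\|\psi v\|_2^2$ is locally absolutely continuous. At almost every time, and for every $g$ that satisfies \eqref{eq:g} at that time,
\begin{equation}\label{eq:energy}
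\frac d{dt}\|\psi v\|_2^2+c\|\psi v\|_\F^2\le CL^2\big(\|v\|_\psi+\|g\|_2\big)\big(\|v\|_\psi+\|g\|_\F\big).
\end{equation}
\end{theorem}

The proof is in Section \ref{ssec:proof energy}. Replacing $(u,k)$ by $(-u,-k)$ shows that the theorem also holds for $v=(k-u)_+$.

\section{Main results}

\subsection{Assumptions on the space}\label{ssec:space}

Let $Y\subset X$ be open.

\begin{assumption}\label{as:space}
There are constants $D,P\ge1$ with the following property. Whenever $B(z,2s)\subset Y$, the ball $B'=B(z,s)$ is relatively compact, $\mu(B(z,2s))\le D\mu(B')$, and
\[ \int_{B'}|f-f_{B'}|^2d\mu\le Ps^2\int_{B(z,2s)}d\Gamma(f),\qquad f\in\F, \]
where $f_{B'}$ is the mean of $f$ over $B'$.
\end{assumption}

With our standing hypothesis on $d$, this is Assumption 4 of \cite{LSC}. We assume it from now on. We use the Poincar\'e inequality only through the consequence
\begin{equation}\label{eq:PI}
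\mu(B'\cap\{f=0\})\int_{B'}f^2d\mu\le 2Ps^2\mu(B')\int_{B(z,2s)}d\Gamma(f).
\end{equation}
This holds because the left hand side is at most
\[ \int_{B'}\int_{B'}|f(z_1)-f(z_2)|^2d\mu(z_1)\,d\mu(z_2)=2\mu(B')\int_{B'}|f-f_{B'}|^2d\mu. \]

Fix a ball $B=B(x,r)$ and a number $\Lambda$ such that
\begin{equation}\label{eq:ball}
B(x,2r)\subset Y,\qquad (C_2+C_3^{1/2}+C_5)\,r^2\le\Lambda .
\end{equation}
All constants below may depend on $D,P,C_1,C_4,\Lambda$. Any further dependence is indicated.

Call a pair $(y,\rho)$ \emph{admissible} if $\rho>0$ and $d(x,y)+12\rho\le r$. Given such a pair, put $V=\mu(B(y,\rho))$ and replace
\[ \mu,\quad \e,\quad \e_t,\quad u(t)\qquad\text{by}\qquad \frac{\mu}{V},\quad \frac{\rho^2}{V}\e,\quad \frac{\rho^2}{V}\e_{s+\rho^2t},\quad u(s+\rho^2t), \]
where $s$ is any fixed time. Solutions remain solutions, and $d$ becomes $d/\rho$. The constants $D,P,C_1,C_4$ do not change, while $C_2,C_3^{1/2},C_5$ are multiplied by $\rho^2$ and so become at most $\Lambda$. We may therefore work in the \emph{normalized setting}, in which
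\[ \rho=1,\qquad B_\sigma:=B(y,\sigma),\qquad \mu(B_1)=1,\qquad B_{12}\subset B. \]

In this setting, let $\zeta$ be a $2$-cutoff equal to $1$ on $B_7$ and supported in $B_8$. Then $\|\zeta\|_\F^2\le5D^3$. If $\supp\psi\subset B_7$, we may take $g=|k|\zeta$ in \eqref{eq:energy}, and we obtain
\begin{equation}\label{eq:crude}
\frac d{dt}\|\psi v\|_2^2+c\|\psi v\|_\F^2\le CL^2\big(\|v\|_\psi^2+k^2\big).
\end{equation}

The next lemma is a version of \cite[Theorem 1.4]{Gri91}.

\begin{lemma}\textbf{\em (Faber--Krahn inequality)}\label{lem:FK}
Let $\alpha=2/\log_2(2D)$. In the normalized setting, every $f\in\Fc(B_3)$ satisfies
\[ \|f\|_2^2\le C\mu(\{f\ne0\})^\alpha\|f\|_\F^2 . \]
\end{lemma}

\begin{proof}
Let $f\neq0$, $m=\mu(\{f\neq0\})$ and $s=8(2m)^{\alpha/2}$. We show that $\|f\|_2^2\le Cs^2\|f\|_\F^2$. This is trivial if $s>1$, so let $s\le1$.

For $z\in B_3$ we have $B_1\subset B(z,4)$, so doubling gives
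\[ \mu(B(z,s))\ge(s/8)^{2/\alpha}=2m. \]
Thus $f$ vanishes on at least half of $B(z,s)$, and \eqref{eq:PI} yields
\[ \int_{B(z,s)}f^2d\mu\le4Ps^2\int_{B(z,2s)}d\Gamma(f). \]
Sum this over a maximal $s$-separated subset $\{z_i\}$ of $B_3$. The balls $B(z_i,s)$ cover $B_3$. No point lies in more than $D^4$ of the balls $B(z_i,2s)$. Indeed, the corresponding balls $B(z_i,s/2)$ are disjoint, and they all lie in the $16$-fold enlargement of the one of least measure.
\end{proof}

\subsection{Mean value estimate and local boundedness}

\begin{theorem}\textbf{\em (Mean value estimate)}\label{thm:MV}
For every $\theta\in(0,1]$ there is a constant $A(\theta)\ge1$ with the following property. Let $u$ be a solution in $I\times B$, let $(y,\rho)$ be admissible, and let $[t-\theta\rho^2,t]\subset I$. Put $Z=[t-\theta\rho^2,t]\times B(y,3\rho)$. Then, for every $k\in\R$,
\[ \esssup_{B(y,2\rho)}u(t)\le k+\frac{|k|}2+A(\theta)\Big(\frac1{\bar\mu(Z)}\int_Z(u-k)_+^2\,d\bar\mu\Big)^{1/2}. \]
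In particular, $u$ is locally bounded in $I\times B$.
\end{theorem}

\begin{proof}
We work in the normalized setting, with $Z=[0,\theta]\times B_3$. It suffices to find $\varepsilon=\varepsilon(\theta)\in(0,1]$ such that
\begin{equation}\label{eq:DG}
|k|\le2,\quad\int_Z(u-k)_+^2d\bar\mu\le\varepsilon\qquad\Longrightarrow\qquad u(\theta)\le k+1\ \text{ a.e.\ on }B_2 .
\end{equation}
Indeed, \eqref{eq:DG} then applies to $u/h$ and $k/h$ for every
\[ h>\frac{|k|}2+\Big(\varepsilon^{-1}\int_Z(u-k)_+^2d\bar\mu\Big)^{1/2}, \]
and $\bar\mu(Z)\le D^2$. Local boundedness is the case $k=0$, applied to $\pm u$.

To prove \eqref{eq:DG}, set
\[ k_j=k+1-2^{-j},\qquad r_j=2+2^{-j},\qquad t_j=\theta(1-2^{-j}). \]
For $j\ge1$, let $\psi_j$ be a $2^{j+1}$-cutoff equal to $1$ on $B_{r_j}$ and supported in $B_{r_{j-1}}$. Let $\chi_j(t)$ be $0$ for $t\le t_{j-1}$, $1$ for $t\ge t_j$, and linear in between. Define
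\begin{gather*}
f_j=\chi_j\psi_j(u-k_j)_+,\\
W_j=\int_0^\theta\|f_j\|_2^2\,dt,\qquad U_j=\sup_{[0,\theta]}\|f_j\|_2^2+\int_0^\theta\|f_j\|_\F^2\,dt .
\end{gather*}
Then $W_j\le U_j$ and $W_1\le\varepsilon$. Multiplying \eqref{eq:crude} by $\chi_1^2$ and integrating, we get $U_1\le C/\theta$.

Let $j\ge1$. For $t>t_j$ we have $f_j=(u-k_j)_+$ on $\supp\psi_{j+1}$. Consequently
\begin{equation}\label{eq:nested}
\|(u-k_{j+1})_+\|_{\psi_{j+1}}\le\|f_j\|_2,\qquad f_j\ge2^{-j-1}\ \text{ on }\{f_{j+1}>0\}.
\end{equation}
Since $|k_{j+1}|\le3$, we may use \eqref{eq:energy} with $\psi_{j+1}$, $k_{j+1}$ and $g=3\cdot2^{j+1}f_j$. After multiplying by $\chi_{j+1}^2$, which vanishes for $t\le t_j$, we find
\[ \frac d{dt}\|f_{j+1}\|_2^2+c\|f_{j+1}\|_\F^2\le C\theta^{-1}16^j\,\|f_j\|_2\|f_j\|_\F . \]
By \eqref{eq:nested} we also have $\mu(\{f_{j+1}(t)>0\})\le4^{j+1}U_j$ for every $t$. We integrate the differential inequality, and we apply Lemma \ref{lem:FK} to $f_{j+1}(t)$ and integrate. This gives a constant $R=R(\theta)\ge2$ such that $U_1\le R$ and
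\[ U_{j+1}\le R^j(W_jU_j)^{1/2}\le R^jU_j,\qquad W_{j+1}\le R^jU_j^\alpha U_{j+1}. \]
Therefore $U_2\le R^{3/2}\varepsilon^{1/2}$ and, for $j\ge2$,
\[ U_{j+2}\le R^{j+1}(W_{j+1}U_{j+1})^{1/2}\le R^{3j/2+1}U_j^{\alpha/2}U_{j+1}\le R^{3j}U_j^{1+\alpha/2}. \]

Put $q=R^{-6/\alpha}<1$, and choose $\varepsilon$ so that $R^{3/2}\varepsilon^{1/2}=q^{2+4/\alpha}$. If $U_j\le q^{j+4/\alpha}$, then the last display gives $U_{j+2}\le q^2U_j$. By induction, $U_j\le q^{j+4/\alpha}$ for all even $j$. Since $(u(\theta)-k-1)_+\le f_j(\theta)$ on $B_2$, \eqref{eq:DG} follows.
\end{proof}

The second consequence of the energy inequality is proved in Section \ref{ssec:proof growth}.

\begin{lemma}\textbf{\em (Growth lemma)}\label{lem:growth}
For every $\gamma\in(0,1]$ there are $\theta_\gamma\in(0,\frac12]$ and $\lambda_\gamma\in(0,1)$ with the following property. Let $u\ge0$ be a solution in $I\times B$, let $(y,\rho)$ be admissible, and let $[s,s+\rho^2]\subset I$. If $k>0$ and
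\begin{equation}\label{eq:density}
\mu\big(B(y,\rho)\cap\{u(s)\ge k\}\big)\ge\gamma\,\mu(B(y,\rho)),
\end{equation}
then $u(t)\ge\lambda_\gamma k$ a.e.\ on $B(y,2\rho)$ for every $t\in[s+\theta_\gamma\rho^2,s+2\theta_\gamma\rho^2]$.
\end{lemma}

\subsection{Parabolic Harnack inequality}

For $\tau>0$, $\delta\in(0,1)$ and $a\in\R$, let
\begin{align*}
Q&=(a-\tau r^2,\,a+\tau r^2)\times B(x,r),\\
Q_-&=(a-\delta\tau r^2,\,a-\tfrac\delta2\tau r^2)\times B(x,\delta r),\\
Q_+&=(a+\tfrac\delta2\tau r^2,\,a+\delta\tau r^2)\times B(x,\delta r).
\end{align*}

\begin{theorem}\textbf{\em (Parabolic Harnack inequality)}\label{thm:PHI}
Under {\em Assumptions \ref{as:local}, \ref{as:quant}} and {\em \ref{as:space}}, there is a constant $H=H(\tau,\delta,D,P,C_1,C_4,\Lambda)$ such that, for every $a\in\R$, every ball $B(x,r)$ satisfying \eqref{eq:ball}, and every solution $u\ge0$ in $Q$,
\[ \esssup_{Q_-}u\le H\essinf_{Q_+}u . \]
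\end{theorem}

\begin{proof}
By scaling we may take $a=0$ and $r=1$. Let $m=\essinf_{Q_+}u$, and let $\lambda=\lambda_1$ and $\theta=\theta_1$ be the constants of Lemma \ref{lem:growth} for $\gamma=1$. Define $\gamma\in(0,1)$ by
\[ A(1)\gamma^{1/2}=\lambda/2 . \]
Put $\rho_0=\delta(1-\delta)(\tau\wedge1)/24$ and $\rho_j=2^{-j}\rho_0$, and let
\[ Q_j=(-\delta\tau-\rho_0+\rho_j,\,-\delta\tau/2)\times B(x,\delta+\rho_0-\rho_j). \]
These cylinders increase from $Q_0=Q_-$ to a cylinder $Q_\infty$ that is relatively compact in $Q$. By Theorem \ref{thm:MV}, the numbers $M_j=\esssup_{Q_j}u$ form a bounded sequence. The pair $(y,\rho)$ is admissible whenever $y\in B(x,\delta+\rho_0)$ and $\rho\le\rho_0$. All times that occur below lie in $(-\delta\tau-\rho_0,\delta\tau+\rho_0)\subset(-\tau,\tau)$.

\smallskip\noindent
STEP 1. \emph{There is $K=K(\tau,\delta)$ such that, if $(s,y)\in Q_\infty$, $j\ge1$, $k>0$, and \eqref{eq:density} holds with $\rho=\rho_j$, then $k\le K\lambda^{-j}m$.}

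Apply Lemma \ref{lem:growth} once with density $\gamma$ and then $j-1$ times with density $1$, doubling the radius each time. We reach a time $s'$ with $s<s'\le s+\rho_0^2<0$ such that
\[ u(s')\ge\lambda_\gamma\lambda^{j-1}k\quad\text{a.e.\ on }B(y,\rho_0). \]
Let $(t,z)\in Q_+$, and let $N$ be the integer part of $(t-s')/(\theta\rho_0^2)$. Since $\delta\tau/2<t-s'<2\tau$,
\[ \frac2{\rho_0}\le N\le N_0:=\frac{2\tau}{\theta\rho_0^2},\qquad \frac{t-s'}N\in[\theta\rho_0^2,2\theta\rho_0^2]. \]
As $X$ is a length space, $y$ and $z$ are joined through $x$ by a path in $B(x,\delta+\rho_0)$ of length less than $2$. Choose points $y=y_0,\dots,y_N=z$ on it with $d(y_i,y_{i+1})\le\rho_0$, so that $B(y_{i+1},\rho_0)\subset B(y_i,2\rho_0)$. Applying Lemma \ref{lem:growth} $N$ more times, with density $1$ and time step $(t-s')/N$, we get $u(t)\ge\lambda_\gamma\lambda^{j+N_0}k$ a.e.\ on $B(z,\rho_0)$. Since $(t,z)\in Q_+$ is arbitrary, the claim holds with $K=\lambda_\gamma^{-1}\lambda^{-N_0}$.

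\smallskip\noindent
STEP 2. Let $j\ge1$, $(t,y)\in Q_{j-1}$ and $k>K\lambda^{-j}m$. The cylinder
\[ Z=[t-\rho_j^2/9,\,t]\times B(y,\rho_j) \]
lies in $Q_j$. By Step 1, $\{u\ge k\}$ occupies less than a fraction $\gamma$ of each time slice of $Z$. Theorem \ref{thm:MV}, with radius $\rho_j/3$ and time parameter $1$, therefore gives
\[ u(t)\le\tfrac32k+A(1)\gamma^{1/2}M_j\quad\text{a.e.\ on }B(y,2\rho_j/3). \]
By the choice of $\gamma$, we conclude that
\[ M_{j-1}\le\frac32K\lambda^{-j}m+\frac\lambda2M_j . \]
Multiply by $(\lambda/2)^{j-1}$ and sum over $j\ge1$. Since $(M_j)$ is bounded, we obtain $M_0\le3K\lambda^{-1}m$.
\end{proof}

The two special cases recorded with the theorem in \cite{LSC} follow at once.

\begin{corollary}
Suppose {\em Assumptions \ref{as:local}, \ref{as:quant}} and {\em \ref{as:space}} hold.
\begin{enumerate}
\item Fix $t_0\in\R$, and let $B=B(x,r)$ satisfy \eqref{eq:ball}. If $0\le u\in\Floc(B)$ and $\e_{t_0}(u,\phi)=0$ for all $\phi\in\Fc(B)$, then
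\[ \esssup_{B(x,\delta r)}u\le H\essinf_{B(x,\delta r)}u. \]
\item If $Y=X$ and $C_2=C_3=C_5=0$, then the parabolic Harnack inequality holds on all balls, with a constant that depends only on $\tau,\delta,D,P,C_1,C_4$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), regard $u$ as a stationary solution for the constant family $\e_{t_0}$. For (ii), take $\Lambda=0$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:energy}}\label{ssec:proof energy}

By Proposition \ref{prop:key}, it is enough to show that, for $s<t$ in $I$,
\begin{equation}\label{eq:chain}
\|\psi v(t)\|_2^2-\|\psi v(s)\|_2^2=-2\int_s^t\e_\sigma(u(\sigma),\psi^2v(\sigma))\,d\sigma .
\end{equation}
Let $\mathcal H$ be the separable Hilbert space of the functions in $\F$ that vanish a.e.\ outside $\supp\psi$. Multiplying $u$ by a cutoff equal to $1$ near $\supp\psi$, we may assume that $u$ is locally square integrable with values in $\F$, that it is continuous with values in $L^2$, and that \eqref{eq:heat} holds for $\phi\in\mathcal H$. By Assumption \ref{as:local}, $G(\sigma)=\e_\sigma(u(\sigma),\cdot)$ belongs to $L^2_{\mathrm{loc}}(I\to\mathcal H')$.

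Let $u_h(\sigma)=h^{-1}\int_\sigma^{\sigma+h}u$, and define $G_h$ in the same way. Then $u_h$ is continuously differentiable into $L^2$, and \eqref{eq:heat} says that $\int u_h'\phi\,d\mu=-\langle G_h,\phi\rangle$ for $\phi\in\mathcal H$. With $v_h=(u_h-k)_+$ it follows that
\[ \|\psi v_h(t)\|_2^2-\|\psi v_h(s)\|_2^2=-2\int_s^t\langle G_h,\psi^2v_h\rangle\,d\sigma . \]
As $h\to0$, we have $u_h\to u$ in $L^2$ uniformly on $[s,t]$, and $G_h\to G$ strongly in $L^2((s,t)\to\mathcal H')$. By (F1) and \eqref{eq:mult}, the functions $\psi^2v_h$ are bounded in $L^2((s,t)\to\mathcal H)$, so they converge weakly in that space to $\psi^2v$. This proves \eqref{eq:chain}. \qed

\subsection{Proof of Lemma \ref{lem:growth}}\label{ssec:proof growth}

We work in the normalized setting with $s=0$. Dividing $u$ by $k$, we may assume $k=1$. Since $u\ge0$, we have $(l-u)_+\le l$ for every $l>0$. So for $v=(l-u)_+$ and any $2$-cutoff $\psi$ supported in $B_7$, \eqref{eq:crude} becomes
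\begin{equation}\label{eq:below}
\frac d{dt}\|\psi v\|_2^2+c\|\psi v\|_\F^2\le C_0\,l^2,
\end{equation}
with a constant $C_0\ge1$. Put $\theta=\theta_\gamma=\gamma/(4C_0)$ and $b=\gamma/(8D)$.

\smallskip\noindent
STEP 1. \emph{For $0\le t\le2\theta$ we have $\mu(B_2\cap\{u(t)\ge b\})\ge\gamma/4$.}

Take $l=1$, and let $\psi$ equal $1$ on $B_1$ and have support in $B_2$. The integral $\int\psi^2(1-v^2)d\mu$ is at least $\gamma$ at time $0$. By \eqref{eq:below} it stays at least $\gamma/2$ up to time $2\theta$. On the other hand $1-v^2\le1\wedge2u$, so the integral is at most $\mu(B_2\cap\{u(t)\ge b\})+2bD$. The claim follows.

\smallskip\noindent
STEP 2. \emph{With $l_j=2^{-j}b$, we have for every $n\ge1$}
\begin{equation}\label{eq:small}
\int_0^{2\theta}\mu\big(B_3\cap\{u(t)\le l_n\}\big)\,dt\le\frac C{\gamma n}.
\end{equation}

Now let $\psi$ equal $1$ on $B_6$. Integrating \eqref{eq:below} gives
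\[ \int_0^{2\theta}\!\!\int_{B_6}d\Gamma((l-u)_+)\,dt\le Cl^2,\qquad l>0. \]
Let $F$ be the continuous function with $F(l_j)=j$ for $0\le j\le n$ that is linear between these points and constant on each side of $[l_n,l_0]$. Put $w=F(u)$. Since $|F'|=2/l_j$ on $(l_{j+1},l_j)$, (F2) yields
\[ \int_0^{2\theta}\!\!\int_{B_6}d\Gamma(w)\,dt\le\sum_{j=0}^{n-1}\frac4{l_j^2}\int_0^{2\theta}\!\!\int_{B_6}d\Gamma((l_j-u)_+)\,dt\le Cn . \]
We have $w=0$ where $u\ge b$, and $w=n$ where $u\le l_n$. Apply \eqref{eq:PI} to $\psi w(t)$ on the ball $B_3$. By Step 1, for almost every $t\in(0,2\theta)$,
\[ \frac\gamma4\,n^2\mu\big(B_3\cap\{u(t)\le l_n\}\big)\le C\int_{B_6}d\Gamma(w(t)). \]
Integrating in $t$ gives \eqref{eq:small}.

\smallskip\noindent
STEP 3. Let $t\in[\theta,2\theta]$. Apply Theorem \ref{thm:MV} to $-u$ at the level $-l_n$, on the cylinder $[t-\theta,t]\times B_3$, whose measure is at least $\theta$. By \eqref{eq:small},
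\[ u(t)\ge\frac{l_n}2-A(\theta)\Big(\frac C{\theta\gamma n}\Big)^{1/2}l_n\quad\text{a.e.\ on }B_2 . \]
Choose $n=n(\gamma)$ so large that the last term is at most $l_n/4$. The lemma holds with $\lambda_\gamma=l_n/4$. \qed

\section{Appendix}

\subsection{Sources of the method}

The iteration in Theorem \ref{thm:MV} is De Giorgi's \cite{DG57}; see \cite{LSU} for its parabolic form. Running it with a Faber--Krahn inequality is taken from \cite{Gri91}. Iterating the full energy, through a recursion of more than one step, is a device found in \cite{CV10}. Kassmann and Weidner \cite{KW24} use De Giorgi iteration to prove local boundedness for non-symmetric nonlocal forms.

Step 1 of Lemma \ref{lem:growth} is the usual propagation of measure information in time \cite{LSU}. The function $w$ of Step 2 is a piecewise linear logarithm, in the spirit of Moser \cite{Moser60} and Kruzhkov. That logarithmic estimates can be recovered from truncation inequalities is known from the theory of De Giorgi classes \cite{DG16,Liao}.

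The passage from a growth lemma to the Harnack inequality follows Landis, Krylov and Safonov \cite{KS80}, and DiBenedetto and Trudinger \cite{DT84}. We replace the usual choice of an extremal point by the absorption argument of \cite{GG82}.

\subsection{Comparison with other proofs by truncation}

Grigor'yan's proof \cite{Gri91}, recently worked out for time-dependent coefficients by Kohlmeier \cite{Kohlmeier}, treats symmetric operators on manifolds without lower order terms. It passes through a weighted Poincar\'e-type inequality. The proof in \cite{KMMP} uses the Sobolev inequality, a clustering lemma, and the Keith--Zhong theorem \cite{KZ08} on the self-improvement of Poincar\'e inequalities. Elenius and Kinnunen \cite{EK26}, who treat a doubly nonlinear equation, also rely on improved forms of the Poincar\'e inequality. No such improvement is needed above. Over $n$ dyadic levels the energy of $w$ grows like $n$, while $w^2$ grows like $n^2$, so \eqref{eq:PI} suffices.

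The forms of \cite{LSC} present one further obstacle. In De Giorgi's method, lower order terms are normally bounded by integrating their coefficients over the set $\{u>k\}$. Assumption \ref{as:quant} provides no coefficients. Even on $\R^n$, condition (ii) allows as a potential the divergence of any vector field of bounded mean oscillation \cite[Theorem V]{MV}. Proposition \ref{prop:key} takes the place of the usual estimate. It needs only the bound \eqref{eq:square} on squares, and the previous iterate of De Giorgi's scheme supplies the function $g$.

\begin{thebibliography}{99}

\bibitem{AS67}
{\sc D.~G. Aronson and J.~Serrin}, {\em Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal., 25 (1967), pp.~81--122.

\bibitem{CV10}
{\sc L.~A. Caffarelli and A.~Vasseur}, {\em Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. (2), 171 (2010), pp.~1903--1930.

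\bibitem{CF12}
{\sc Z.-Q. Chen and M.~Fukushima}, {\em Symmetric Markov processes, time change, and boundary theory}, Princeton University Press, 2012.

\bibitem{DG57}
{\sc E.~De~Giorgi}, {\em Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino (3), 3 (1957), pp.~25--43.

\bibitem{DG16}
{\sc E.~DiBenedetto and U.~Gianazza}, {\em Some properties of DeGiorgi classes}, arXiv:1604.07699.

\bibitem{DT84}
{\sc E.~DiBenedetto and N.~S. Trudinger}, {\em Harnack inequalities for quasi-minima of variational integrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 1 (1984), pp.~295--308.

\bibitem{EK26}
{\sc T.~Elenius and J.~Kinnunen}, {\em Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation}, arXiv:2605.27665.

\bibitem{FOT94}
{\sc M.~Fukushima, Y.~\=Oshima, and M.~Takeda}, {\em Dirichlet forms and symmetric Markov processes}, de Gruyter, Berlin, 1994.

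\bibitem{GG82}
{\sc M.~Giaquinta and E.~Giusti}, {\em On the regularity of the minima of variational integrals}, Acta Math., 148 (1982), pp.~31--46.

\bibitem{Gri91}
{\sc A.~A. Grigor'yan}, {\em The heat equation on noncompact Riemannian manifolds}, Mat. Sb., 182 (1991), pp.~55--87.

\bibitem{KW24}
{\sc M.~Kassmann and M.~Weidner}, {\em Nonlocal operators related to nonsymmetric forms, II: Harnack inequalities}, Anal. PDE, 17 (2024), pp.~3189--3249.

\bibitem{KZ08}
{\sc S.~Keith and X.~Zhong}, {\em The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2), 167 (2008), pp.~575--599.

\bibitem{KMMP}
{\sc J.~Kinnunen, N.~Marola, M.~Miranda~Jr., and F.~Paronetto}, {\em Harnack's inequality for parabolic De Giorgi classes in metric spaces}, arXiv:1106.5356.

\bibitem{Kohlmeier}
{\sc S.~C. Kohlmeier}, {\em The parabolic Harnack inequality on weighted Riemannian manifolds}, arXiv:2606.19289.

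\bibitem{KS80}
{\sc N.~V. Krylov and M.~V. Safonov}, {\em A property of the solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat., 44 (1980), pp.~161--175.

\bibitem{LSU}
{\sc O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva}, {\em Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem{Liao}
{\sc N.~Liao}, {\em Remarks on parabolic De Giorgi classes}, arXiv:2004.14324.

\bibitem{Lierl15}
{\sc J.~Lierl}, {\em Parabolic Harnack inequality on fractal-type metric measure Dirichlet spaces}, arXiv:1509.04804.

\bibitem{Lierl17}
{\sc J.~Lierl}, {\em Local behavior of solutions of quasilinear parabolic equations on metric spaces}, arXiv:1708.06329.

\bibitem{LSC}
{\sc J.~Lierl and L.~Saloff-Coste}, {\em Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms}, arXiv:1205.6493.

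\bibitem{MV}
{\sc V.~G. Maz'ya and I.~E. Verbitsky}, {\em Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator}, arXiv:math/0406050.

\bibitem{Moser60}
{\sc J.~Moser}, {\em A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math., 13 (1960), pp.~457--468.

\bibitem{Moser64}
{\sc J.~Moser}, {\em A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math., 17 (1964), pp.~101--134.

\bibitem{Moser71}
{\sc J.~Moser}, {\em On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math., 24 (1971), pp.~727--740.

\bibitem{SC92}
{\sc L.~Saloff-Coste}, {\em A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices, (1992), pp.~27--38.

\bibitem{Stollmann}
{\sc P.~Stollmann}, {\em A dual characterization of length spaces with application to Dirichlet metric spaces}, Studia Math., 198 (2010), pp.~221--233; arXiv:0903.3544.

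\bibitem{SturmI}
{\sc K.-T. Sturm}, {\em Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math., 456 (1994), pp.~173--196.

\bibitem{SturmIII}
{\sc K.-T. Sturm}, {\em Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality}, J. Math. Pures Appl. (9), 75 (1996), pp.~273--297.

\end{thebibliography}

\end{document}
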